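\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\VB}{{\mathcal{VB}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\rd}{\overleftarrow{\partial}}
\newcommand{\ld}{\overrightarrow{\partial}}

\begin{document}
\title{Double Lie algebroids and the choice of sign rule}
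\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Voronov and Meinrenken-Pike describing double Lie algebroids through the three Weil algebras of a double vector bundle $D$. The polynomial functions on $T^*D$ form a trigraded Poisson algebra. In each of the three directions one may impose either the ordinary or the super sign rule, and in degrees at most one the choice makes no difference. As a result, a $\VB$-algebroid structure is a single Hamiltonian, shared by all the relevant sign rules. Mackenzie's bialgebroid condition and the three conditions on the Weil algebras all become the equation $\{H_1,H_2\}=0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A theorem of Roytenberg \cite{Roy} reduces the compatibility condition of a Lie bialgebroid $(V,V^*)$ to the vanishing of one Poisson bracket. The two Lie algebroid structures are functions on the cotangent bundle of the supermanifold $V[1]$, and they form a bialgebroid exactly when these functions commute. We will show that one such equation, read with two different sign rules, accounts for the description of \emph{double Lie algebroids} by Weil algebras.

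Let $D$ be a double vector bundle over $M$ with sides $A,B$, and let $E$ be the dual of its core. Dualizing over $B$ and over $A$ gives two further double vector bundles:
\[
\xymatrix{D\ar[r]\ar[d]&B\ar[d]\\ A\ar[r]&M}\qquad\quad
\xymatrix{D'\ar[r]\ar[d]&E\ar[d]\\ B\ar[r]&M}\qquad\quad
\xymatrix{D''\ar[r]\ar[d]&A\ar[d]\\ E\ar[r]&M}
\]
If $D$ carries $\VB$-algebroid structures over both of its sides, then $D'\to E$ and $D''\to E$ become Lie algebroids in duality. Following Mackenzie \cite{Mac11}, $D$ is a double Lie algebroid if these two form a Lie bialgebroid. Voronov \cite{Vor} characterized this condition by commuting homological vector fields. Meinrenken and Pike \cite{MP} developed a version of the theory without supermanifolds, based on the following algebra.
\medskip

\noindent{\bf Definition.} The \emph{Weil algebra} $\W(D)$ is the bigraded super-commutative $C^\infty(M)$-algebra generated by the modules of functions on $D$ that are homogeneous of bidegree $(1,0)$, $(0,1)$ and $(1,1)$. The relations say that for $\alpha$ of bidegree $(1,0)$ and $\beta$ of bidegree $(0,1)$, the product $\alpha\beta$, in this order, is their product as functions.
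\medskip

A differential on $\W(D)$ is a square-zero superderivation. It is \emph{horizontal} if it has bidegree $(1,0)$, and \emph{vertical} if it has bidegree $(0,1)$. The main results of \cite{MP} are the following two theorems.
\medskip

\noindent{\bf Theorem I.} For every double vector bundle $D$ there are canonical bijections between
\begin{enumerate}
\item[(a)] $\VB$-algebroid structures on $D$ over $A$,
\item[(b)] vertical differentials $\dd_v$ on $\W(D)$,
\item[(c)] horizontal differentials $\dd_h'$ on $\W(D')$,
\item[(d)] Gerstenhaber brackets of bidegree $(-1,-1)$ on $\W(D'')$.
\end{enumerate}
\medskip

In the same way, a $\VB$-algebroid structure over $B$ amounts to a horizontal differential $\dd_h$ on $\W(D)$, to a Gerstenhaber bracket on $\W(D')$, and to a vertical differential $\dd_v''$ on $\W(D'')$.
\medskip

\noindent{\bf Theorem II.} Given $\VB$-algebroid structures on $D$ over $A$ and over $B$, each of the following conditions implies the others:
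\begin{enumerate}
\item[(a)] the two structures make $D$ a double Lie algebroid,
\item[(b)] $\dd_h\dd_v+\dd_v\dd_h=0$ on $\W(D)$,
\item[(c)] $\dd_h'$ is a derivation of the Gerstenhaber bracket on $\W(D')$,
\item[(d)] $\dd_v''$ is a derivation of the Gerstenhaber bracket on $\W(D'')$.
\end{enumerate}
\medskip

Our purpose is to give a simpler proof of both. The polynomial functions on $T^*D$ are trigraded. For each subset $S\subseteq\{1,2,3\}$ we form a Poisson algebra $\PP^S$ with the same coordinates and the same transition functions, but with the super sign rule in the directions belonging to $S$. The key observation (Lemma \ref{lem:signs}) is that
\begin{quote}
\emph{for elements of degree at most one in direction $i$, neither the elements nor their Poisson brackets depend on whether $i\in S$.}
\end{quote}
The two $\VB$-algebroid structures are Hamiltonians $H_1,H_2$ of degrees $(2,1,1)$ and $(1,2,1)$. Hence the equation $\{H_1,H_2\}=0$ does not depend on whether $3\in S$. For $S=\{1,2\}$ it is condition (a) of Theorem II. For $S=\{1,2,3\}$ it is (b), (c) or (d), according to the coordinate plane of $\Z^3$ on which one reads it.

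Several proofs are known. Voronov \cite{Vor} gives one by computing in coordinates. He gives a second by transporting the structures, functorially, among the twelve bundles obtained from $D$ by dualizations and parity reversals; this covers the super-geometric forms of all four conditions, and draws on facts established in the first proof. Gracia-Saz, Jotz Lean, Mackenzie and Mehta \cite{GJMM} expand the bialgebroid condition in a splitting, and obtain matched pairs of representations up to homotopy. The proof in \cite{MP} rests on a calculus of pairings and contractions among the three Weil algebras. In the argument below no structure is transported from one bundle to another, since all of them are read off from the same two functions. It needs neither structure functions nor a calculus of contractions on $\W(D)$, and the compatibility conditions are compared by the Jacobi identity alone.

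The ingredients have well-known sources. The closest work is that of Grabowski and Rotkiewicz \cite{GR}. They realize all duals of a multiple vector bundle as faces of its cotangent bundle and, with all parities shifted, relate homological Hamiltonians to Lie bialgebroid structures between the faces. The mechanism behind the equivalence of (b), (c), (d) is thus already present in \cite{GR}. Lemma \ref{lem:faces} is the derived bracket construction \cite{KS96}, and for $S=\{1,2\}$ it gives Roytenberg's criterion; we include a proof. Superizing a multiple vector bundle without changing its transition functions is an idea of Covolo, Grabowski and Poncin \cite{CGP}, and the twist in Section \ref{subsec:weil} is Scheunert's \cite{Sch}. Lemma \ref{lem:signs} is a Poisson version of Voronov's observation that a vector field of weight zero in some direction survives parity reversal in that direction. Our contribution is to keep the Hamiltonians fixed while varying the sign rule, which brings Mackenzie's condition and the Weil algebras into a single argument.

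We use without proof only the basic facts on double vector bundles recalled in Section \ref{sec:dvb}, and those on a single Lie algebroid recalled in Section \ref{subsec:reminder}.

\section{Double vector bundles}\label{sec:dvb}

\subsection{Definitions}
A \emph{double vector bundle} is a manifold $D$ with two vector bundle structures $D\to B$ and $D\to A$ whose scalar multiplications commute. By \cite[Section 3]{GR}, it is covered by charts lying over open sets $U\subseteq M$, with coordinates
\[ (x,\,u_1,\,u_2,\,v_3)\quad\text{of bidegrees}\quad (0,0),\ (1,0),\ (0,1),\ (1,1). \]
Each letter stands for a tuple. The $x$ are coordinates on $U$, while $u_1,u_2,v_3$ give linear coordinates on $A$, on $B$, and on the core $E^*$. Changes of chart preserve bidegrees, and so are polynomial in $u_1,u_2,v_3$.

It is convenient to use indices modulo $3$, and to put
\[ (A_1,A_2,A_3)=(A,B,E),\qquad (D_1,D_2,D_3)=(D',D'',D). \]
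Then $D_i$ has sides $A_{i+1},A_{i+2}$ and coordinates $(x,u_{i+1},u_{i+2},v_i)$, where the new coordinates are fixed by writing the duality between $D_i$ and $D_{i+1}$ over $A_{i+2}$ as
\begin{equation}\label{eq:pairing}
v_{i+1}\cdot u_{i+1}-v_i\cdot u_i .
\end{equation}
For $i=3$ and $i=2$ these are the pairings defining $D'$ and $D''$. The three expressions add up to zero, so the one for $i=1$ is also independent of the chart. It is the duality over $E$ found by Mackenzie \cite{Mac99}. These conventions agree with \cite{MP}.

\subsection{The cotangent bundle}\label{subsec:cotangent}
Denote the momenta conjugate to $x,u_1,u_2,v_3$ by $p,v_1,v_2,-u_3$. Restricting a covector to the fibers of $D\to B$, and its negative to the fibers of $D\to A$, gives maps from $T^*D$ to $D'$ and $D''$ that respect the names of the coordinates. Up to skew-symmetry, the non-zero Poisson brackets of coordinates are
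\begin{equation}\label{eq:darboux}
\{p_a,x^b\}=\delta_{ab},\qquad \{v_i^a,u_i^b\}=\delta_{ab}\quad (i=1,2,3).
\end{equation}

Give degree $(r,s,0)$ to a function on $D$ of bidegree $(r,s)$, and degree $(r+1,s+1,1)$ to a vector field of bidegree $(r,s)$, viewed as a function on $T^*D$. With $\eps_1,\eps_2,\eps_3$ the standard basis of $\Z^3$ and $\one=(1,1,1)$, this trigrading reads
\[ \deg x=0,\qquad \deg u_i=\eps_i,\qquad \deg v_i=\one-\eps_i,\qquad \deg p=\one . \]
We call the $i$-th component of the degree the \emph{$i$-degree}. In each conjugate pair of coordinates, one member has $i$-degree $0$ and the other has $i$-degree $1$. Those of $i$-degree $0$ are the coordinates of $D_i$.

For $\{j,k,l\}=\{1,2,3\}$, we identify a function $X$ on $D_j$ that is linear over $A_l$ with a section of $D_k\to A_l$, by putting
\begin{equation}\label{eq:contraction}
\langle\xi,X\rangle=\{X,\xi\}
\end{equation}
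for functions $\xi$ on $D_k$ that are linear over $A_l$. By \eqref{eq:darboux}, this is the duality \eqref{eq:pairing} up to an overall sign. Such a sign negates the bracket and anchor of a dual Lie algebroid. It has no effect on Theorems I and II, whose conditions are homogeneous in each structure.

\section{The Poisson algebras $\PP^S$}

\subsection{Sign rules}
A \emph{sign rule} on $\Z^n$ is a symmetric bicharacter $\chi$ with values $\pm1$. In the arguments of a bicharacter we write homogeneous elements or operators in place of their degrees. Consider a $\Z^n$-graded algebra that is \emph{$\chi$-commutative}, meaning $fg=\chi(f,g)gf$. The commutator of two operators is $[X,Y]=XY-\chi(X,Y)YX$. An operator $X$ is a \emph{derivation} of a bilinear operation $(f,g)\mapsto T_fg$ if
\begin{equation}\label{eq:derivation}
[X,T_f]=T_{Xf}\qquad\text{for all } f.
\end{equation}
When no operation is named, we mean the product. A \emph{bracket} of degree $-c$ is a bilinear operation of that degree such that
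\[ \br{f,g}=-\chi(f-c,g-c)\br{g,f} \]
and every $\br{f,\cdot}$ is a derivation. It is \emph{Poisson} if it satisfies the Jacobi identity, that is, if every $\br{f,\cdot}$ is also a derivation of the bracket. For the super sign rule $(-1)^{|m||n|}$ on $\Z^2$, where $|m|=m_1+m_2$, and for $c=(1,1)$, these Poisson brackets are the Gerstenhaber brackets of Theorem I.

Over a chart, all our algebras are free $\chi$-commutative algebras on finitely many coordinates, with smooth coefficients. Derivations and brackets are local, and are determined by their values on coordinates.

\subsection{Definition and basic properties}
For $S\subseteq\{1,2,3\}$, take the sign rule
\[ \chi(m,n)=(-1)^{\sum_{i\in S}m_in_i} \]
on $\Z^3$. Over a chart $U$, let $\PP^S$ be the free $\chi$-commutative $C^\infty(U)$-algebra on the $u_i,v_i,p$, and put
\begin{equation}\label{eq:bracket}
\{f,g\}=\sum_{z,w}\,(f\rd_z)\,\{z,w\}\,(\ld_w g).
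\end{equation}
Here $z,w$ run over all coordinates, $\{z,w\}$ are the constants of Section \ref{subsec:cotangent}, and the arrows denote right and left partial derivatives. This is a Poisson bracket of degree $-\one$. Indeed, it is a derivation in each argument, so skew-symmetry and the Jacobi identity need only be checked on coordinates. The first holds because the degrees of conjugate coordinates have disjoint supports, and the second because the $\{z,w\}$ are constant.

\begin{lemma}\label{lem:signs}
Let $i\notin S$. Matching monomials identifies the parts of $i$-degree at most $1$ in $\PP^S$ and in $\PP^{S\cup\{i\}}$. This identification preserves brackets, and it preserves those products that have $i$-degree at most $1$.
\end{lemma}
\begin{proof}
The two sign rules differ only when two factors of positive $i$-degree are interchanged. A monomial of $i$-degree at most $1$ does not contain two such factors. Hence the same monomials of this kind are non-zero in both algebras, and they are reordered and differentiated with the same signs. If $f,g$ have $i$-degree at most $1$, then every product in \eqref{eq:bracket} has $i$-degree at most $1+1-1$, and the same remark applies to it.
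\end{proof}

A change of chart expresses the new coordinates on $T^*D$ as polynomials in the old ones, of degree at most $1$ in every direction. By the lemma, the same polynomials define transition maps for each $\PP^S$. They satisfy the cocycle condition and preserve the brackets of coordinates, since they do so for $S=\emptyset$. We thus obtain Poisson algebras $\PP^S$ over $M$, for which Lemma \ref{lem:signs} holds globally.

\begin{definition}
The \emph{$i$-th face} $\F_i^S\subseteq\PP^S$ is the subalgebra of elements of $i$-degree $0$.
\end{definition}

The face $\F_i^S$ does not depend on whether $i\in S$, and $\{\cdot,\cdot\}$ vanishes on it for degree reasons. Let $\{i,j,l\}=\{1,2,3\}$. From the coordinates and their transition functions, we see:
\begin{itemize}
\item If $j,l\notin S$, then $\F_i^S$ is the algebra of polynomial functions on $D_i$.
\item If $j\in S$ and $l\notin S$, then $\F_i^S$ is the algebra of polynomial \emph{forms} on $D_i\to A_l$. By this we mean the sections of the exterior algebra of the dual bundle whose coefficients are polynomial in $u_l$. The form degree is the $j$-degree.
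\end{itemize}
The case $j,l\in S$ gives the Weil algebra; see Section \ref{subsec:weil}.

\subsection{Derivations and brackets on a face}
Fix $S$ and $i$, and write $\F=\F_i^S$. For $K\in\PP^S$ of $i$-degree $1$ and $H\in\PP^S$ of degree $\one+\eps_i$, put
\[ X_Kf=\{K,f\},\qquad \br{f,g}_H=\{\{H,f\},g\}\qquad (f,g\in\F). \]

\begin{lemma}\label{lem:faces}
\begin{enumerate}
\item[(a)] The map $K\mapsto X_K$ is a bijection onto the derivations of $\F$, and $[X_K,X_L]=X_{\{K,L\}}$.
\item[(b)] If $i\in S$, the map $H\mapsto\br{\cdot,\cdot}_H$ is a bijection onto the brackets of degree $\eps_i-\one$ on $\F$.
\item[(c)] If $i\in S$, then $X_K$ is a derivation of $\br{\cdot,\cdot}_H$ if and only if $\{K,H\}=0$. The bracket $\br{\cdot,\cdot}_H$ is Poisson if and only if $\{H,H\}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may work in a chart. Let $q^a$ be the coordinates of $i$-degree $0$, and $\pi_a$ their conjugates, with signs chosen so that $\{\pi_a,q^b\}=\delta_{ab}$. An element $G$ of $i$-degree $r$ is a homogeneous polynomial of degree $r$ in the $\pi_a$, and $\{G,q^a\}=G\rd_{\pi_a}$. Euler's identity $rG=\sum_a\{G,q^a\}\pi_a$ therefore shows:
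\begin{equation}\label{eq:faithful}
\text{if $r>0$ and $\{G,f\}=0$ for all $f\in\F$, then $G=0$.}
\end{equation}
This gives injectivity in (a) and, applied twice, in (b).

(a) A derivation $X$ equals $X_K$ for $K=\sum_aX(q^a)\pi_a$. The formula for commutators is the Jacobi identity.

(b) Put $c=\one-\eps_i$. For $f,g\in\F$ we have $\{f,g\}=0$, so the Jacobi identity gives $\br{f,g}_H=\chi(f-\one,g-\one)\br{g,f}_H$. Since $i\in S$,
\[ \chi(f-\one,g-\one)=-\chi(f-c,g-c). \]
Hence $\br{\cdot,\cdot}_H$ is a bracket. Conversely, let $\br{\cdot,\cdot}$ be any bracket of degree $-c$. As $\deg\pi_a=\one-\deg q^a$, the same equality of signs gives $\br{q^a,q^b}=\chi(\pi_a,\pi_b)\br{q^b,q^a}$. Therefore
\[ H=\tfrac12\sum_{a,b}\br{q^a,q^b}\,\pi_b\pi_a \]
satisfies $\br{q^a,q^b}_H=H\rd_{\pi_a}\rd_{\pi_b}=\br{q^a,q^b}$.

(c) We have $\br{f,\cdot}_H=X_{\{H,f\}}$, and $\chi(K-\one,H-\one)=\chi(K-\one,\eps_i)=1$. By (a) and the Jacobi identity,
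\[ \big[X_K,\br{f,\cdot}_H\big]-\br{X_Kf,\cdot}_H
=X_{\{K,\{H,f\}\}-\{H,\{K,f\}\}}=X_{\{\{K,H\},f\}}. \]
Since $\{K,H\}$ has $i$-degree $2$, the first claim follows from \eqref{eq:faithful}. Taking $K=\{H,f\}$, we find that the bracket is Poisson if and only if $\{H,\{H,f\}\}=0$ for all $f\in\F$. As $\chi(\eps_i,\eps_i)=-1$, this expression equals $\frac12\{\{H,H\},f\}$, and \eqref{eq:faithful} applies again.
\end{proof}

\subsection{The Weil algebras}\label{subsec:weil}
Let $S=\{1,2,3\}$, and grade $\F=\F_i^S$ by the $(i+1)$-degree and the $(i+2)$-degree. Its sign rule is $\chi(m,n)=(-1)^{m_1n_1+m_2n_2}$ on $\Z^2$. This is Deligne's convention, whereas $\W(D_i)$ uses the sign of the total degree. To convert, put $\sigma(m,n)=(-1)^{m_2n_1}$, and twist the product, operators, and brackets of degree $-c=(-1,-1)$ as follows:
\[ f*g=\sigma(f,g)fg,\qquad X^\sigma f=\sigma(X,f)Xf,\qquad
\br{f,g}^\sigma=\sigma(f-c,g-c)\br{f,g}. \]

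\begin{lemma}\label{lem:twist}
The algebra $(\F,*)$ is $\W(D_i)$. The twist is a bijection from derivations to superderivations, and from Poisson brackets to Gerstenhaber brackets. It takes commutators to super-commutators, up to sign. Moreover, $X$ is a derivation of $\br{\cdot,\cdot}$ if and only if $X^\sigma$ is a derivation of $\br{\cdot,\cdot}^\sigma$.
\end{lemma}
\begin{proof}
The bicharacter $\sigma$ satisfies
\[ \chi(m,n)\sigma(m,n)\sigma(n,m)=(-1)^{|m||n|}. \]
Hence $*$ is associative and super-commutative, and the two notions of skew-symmetry for brackets correspond. By Lemma \ref{lem:signs}, the components of $\F$ of bidegrees $(1,0),(0,1),(1,1)$ are the homogeneous functions on $D_i$, and for $\alpha,\beta$ in the first two, $\alpha*\beta$ is the product of functions. This defines a homomorphism $\W(D_i)\to(\F,*)$. It is an isomorphism, since over a chart both algebras are free on $u_{i+1},u_{i+2},v_i$.

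From $X^\sigma Y^\sigma=\sigma(X,Y)(XY)^\sigma$ we get $[X^\sigma,Y^\sigma]=\sigma(X,Y)[X,Y]^\sigma$, with the super-commutator on the left. All remaining assertions concern identities of the form \eqref{eq:derivation}, where $T$ is either the product or the bracket. Let $-t$ be the degree of $T$, so that $t=0$ or $t=c$. In both cases the twisted operation is $\widetilde T_f=\sigma(f-t,t)(T_f)^\sigma$, and so
\[ [X^\sigma,\widetilde T_f]-\widetilde T_{X^\sigma f}
=\sigma(f-t,t)\,\sigma(X,f-t)\,\big([X,T_f]-T_{Xf}\big)^\sigma . \]
Thus $X$ is a derivation of $T$ exactly when $X^\sigma$ is a derivation of $\widetilde T$. The case $X=\br{g,\cdot}$ gives the Leibniz rule and the Jacobi identity of the bracket.
\end{proof}

\section{$\VB$-algebroids}

\subsection{Reminder on Lie algebroids}\label{subsec:reminder}
A Lie algebroid structure $V\Ra N$, with bracket $\br{\cdot,\cdot}$ and anchor $\mathsf a$, is equivalent to a linear Poisson structure on $V^*$; see \cite{Mac05}. The Poisson bracket of two linear functions $X,Y\in\Gamma(V)$ is $\br{X,Y}$, and that of $X$ with $f\in C^\infty(N)$ is $\mathsf a(X)f$. The same two formulas determine the \emph{Schouten bracket}, a bracket of degree $-1$ on the superalgebra $\Gamma(\wedge V)$. The \emph{Chevalley-Eilenberg differential} on $\Gamma(\wedge V^*)$ is the unique derivation of degree $1$ with
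\begin{equation}\label{eq:cartan}
[\dd,\iota_X]f=\mathsf a(X)f,\qquad [[\dd,\iota_X],\iota_Y]=\iota_{\br{X,Y}}.
\end{equation}
It suffices to check \eqref{eq:cartan} for $X,Y$ in a local frame and $f$ a coordinate.

Let $\{j,k,l\}=\{1,2,3\}$. A \emph{$\VB$-algebroid structure} on $D_k$ over $A_l$ is a Lie algebroid structure $D_k\Ra A_l$ for which the other scalar multiplications are Lie algebroid morphisms. Equivalently, the dual Poisson structure on $D_j$ is \emph{double-linear}, i.e.\ of bidegree $(-1,-1)$ \cite{Mac11,BCH}. Indeed, a linear Poisson structure on $D_j\to A_l$ has $k$-degree $-1$. By \eqref{eq:pairing}, the inverse transposes of the other scalar multiplications act with weight equal to the $l$-degree minus the $k$-degree. They preserve the Poisson structure exactly when it also has $l$-degree $-1$.

\subsection{The Hamiltonian of a $\VB$-algebroid}

\begin{definition}
A \emph{Hamiltonian of type $j$} is an element $H\in\PP^S$ of degree $\one+\eps_j$ with $\{H,H\}=0$, where $S$ is any subset containing $j$.
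\end{definition}

Since $H$ has degree $1$ in the other two directions, Lemma \ref{lem:signs} shows that the choice of $S$ is irrelevant.

\begin{proposition}\label{prop:hamiltonian}
Let $\{j,k,l\}=\{1,2,3\}$. The $\VB$-algebroid structures on $D_k$ over $A_l$ are in bijection with the Hamiltonians $H$ of type $j$. For $S=\{j\}$, the dual Poisson bracket on $D_j$ is $\br{\cdot,\cdot}_H$ on $\F_j^S$, and the Chevalley-Eilenberg differential is $X_H$ on $\F_k^S$.
\end{proposition}
\begin{proof}
Take $S=\{j\}$. Then $\F_j^S$ consists of the polynomial functions on $D_j$, and a double-linear Poisson structure is the same as a Poisson bracket of degree $\eps_j-\one$ on this algebra. Lemma \ref{lem:faces}(b),(c) gives the bijection.

The face $\F_k^S$ consists of the polynomial forms on $D_k\to A_l$. Let $Y,Z\in\F_j^S$ be linear over $A_l$. By \eqref{eq:contraction}, the derivations $X_Y,X_Z$ of $\F_k^S$ are the contractions $\iota_Y,\iota_Z$. For $f$ a polynomial function on $A_l$, Lemma \ref{lem:faces}(a) gives
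\[ [X_H,\iota_Y]f=\{\{H,Y\},f\}=\br{Y,f}_H,\qquad
[[X_H,\iota_Y],\iota_Z]=X_{\{\{H,Y\},Z\}}=\iota_{\br{Y,Z}_H}. \]
These are the equations \eqref{eq:cartan}.
\end{proof}

\begin{proof}[Proof of Theorem I]
By Proposition \ref{prop:hamiltonian}, the $\VB$-algebroid structures on $D$ over $A$ correspond to the Hamiltonians $H$ of type $2$. Regard these as elements of $\PP^S$ with $S=\{1,2,3\}$. For any $H$ of degree $\one+\eps_2$ we have $2X_H^2=X_{\{H,H\}}$ on $\F_3^S$ and on $\F_1^S$. By Lemma \ref{lem:faces}(a), the Hamiltonians therefore correspond to the square-zero derivations of degree $\eps_2$ on either of these faces. By Lemma \ref{lem:faces}(b),(c), they also correspond to the Poisson brackets of degree $\eps_2-\one$ on $\F_2^S$. Lemma \ref{lem:twist} turns these three kinds of structure into (b), (c) and (d).
\end{proof}

The statement for $\VB$-algebroid structures over $B$ follows in the same way, with Hamiltonians of type $1$.

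\begin{remark}
Lemma \ref{lem:signs} also identifies these structures on generators. On $\W^{r,\bullet}(D)$ with $r=0,1$, the differential $\dd_v$ is $(-1)^r$ times the Chevalley-Eilenberg differential of $D\Ra A$. On $\W^{\bullet,r}(D')$ with $r=0,1$, the differential $\dd_h'$ is that of $D'\Ra E$. On generators of $\W(D'')$, the Gerstenhaber bracket is the Poisson bracket of $D''$, except for a minus sign on $\W^{1,0}\times\W^{0,1}$. Up to the overall signs mentioned in Section \ref{subsec:cotangent}, they are therefore the structures constructed in \cite{MP}.
\end{remark}

\section{Double Lie algebroids}

\subsection{Definition}
Suppose that $D$ has $\VB$-algebroid structures over $B$ and over $A$, with Hamiltonians $H_1$ and $H_2$ of types $1$ and $2$. The first makes $D'$ a Poisson manifold, and hence defines a Lie algebroid $D''\Ra E$. The second makes $D''$ a Poisson manifold, and hence defines a Lie algebroid $D'\Ra E$. The forms on $D''\to E$ are the sections of $\wedge_ED'$. They carry both the Chevalley-Eilenberg differential of $D''\Ra E$ and the Schouten bracket of $D'\Ra E$.

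\begin{definition}\label{def:dla}
$D$ is a \emph{double Lie algebroid} if this differential is a derivation of this bracket.
\end{definition}

This is the Lie bialgebroid condition of Mackenzie and Xu \cite{MX}, in the form given by Kosmann-Schwarzbach \cite{KS95}, and it is the definition used in \cite{MP}. The failure of the condition is a derivation in each of its two arguments. It may therefore be tested on coordinates, and in particular on polynomial forms.

\subsection{The compatibility condition}

\begin{proof}[Proof of Theorem II]
Both $H_1$ and $H_2$ have $3$-degree $1$. By Lemma \ref{lem:signs}, the equation
\begin{equation}\label{eq:main}
\{H_1,H_2\}=0
\end{equation}
holds for $S=\{1,2\}$ if and only if it holds for $S=\{1,2,3\}$. We show that it is equivalent to each of the four conditions.

Take $S=\{1,2\}$. Then $\F_2^S$ is the algebra of polynomial forms on $D''\to E$. All its elements, and $H_1$, have $2$-degree at most $1$, so $X_{H_1}$ may be computed in $\PP^{\{1\}}$. By Proposition \ref{prop:hamiltonian}, it is the Chevalley-Eilenberg differential of $D''\Ra E$. Functions and $1$-forms, and $H_2$, have $1$-degree at most $1$, so on these the bracket $\br{\cdot,\cdot}_{H_2}$ may be computed in $\PP^{\{2\}}$. By Proposition \ref{prop:hamiltonian}, it agrees on them with the Poisson bracket of $D''$. Hence it is the Schouten bracket of $D'\Ra E$. Lemma \ref{lem:faces}(c) now says that (a) is equivalent to \eqref{eq:main}.

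Take $S=\{1,2,3\}$. By Lemma \ref{lem:faces}, each of the following is equivalent to \eqref{eq:main}:
\begin{itemize}
\item $[X_{H_1},X_{H_2}]=0$ on $\F_3^S$,
\item $X_{H_2}$ is a derivation of $\br{\cdot,\cdot}_{H_1}$ on $\F_1^S$,
\item $X_{H_1}$ is a derivation of $\br{\cdot,\cdot}_{H_2}$ on $\F_2^S$.
\end{itemize}
By Lemma \ref{lem:twist}, these are the conditions (b), (c) and (d).
\end{proof}

\begin{remark}
For $S=\{1,2\}$ one may use the face $\F_1^S$ in place of $\F_2^S$. This gives Definition \ref{def:dla} with the roles of $D'$ and $D''$ exchanged, so the proof also recovers the symmetry of that definition.
\end{remark}

\begin{example}
Let $D=T\g$ for a Lie algebra $\g$ with structure constants $c_{ab}^e$, so that $A=\g$, $B=0$ and $E=\g^*$. The Hamiltonians are
\[ H_1=\sum_{a,b,e}c_{ab}^e\big(u_1^av_3^bu_3^e-\tfrac12u_1^au_1^bv_1^e\big),
\qquad H_2=\sum_av_3^av_1^a . \]
On $\W(D)=\wedge\g^*\otimes\vee\g^*$ they give the Chevalley-Eilenberg and Koszul differentials, up to sign conventions. The same function $H_2$ gives the Koszul differential on $\W(D')=\wedge\g\otimes\vee\g$, and the bracket on $\W(D'')=\wedge\g\otimes\wedge\g^*$ extending the pairing of $\g$ with $\g^*$.
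\end{example}

\end{document}
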